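\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\def\alabel{\upshape({\itshape \alph*\,})}
\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gH}{\mathfrak{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A greedy approach to hypergraph stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu, Mubayi, and Reiher that a blowup-invariant
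family of hypergraphs is degree-stable whenever it is symmetrized-stable and
vertex-extendable. Starting from a hypergraph of almost extremal minimum degree, we keep
replacing one vertex by a clone of another, always gaining as many edges as possible.
This process ends with a symmetrized hypergraph, and the minimum degree stays large all
the way. Hence vertex-extendability applies directly to every step, and the removal and
reinsertion of vertices of low degree used in earlier proofs becomes unnecessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Degree-stability}
Fix an integer $r\ge 2$. An \emph{$r$-graph} $\cH$ is a collection of $r$-element subsets,
called edges, of a finite vertex set $V(\cH)$. We write $|\cH|$ for its number of edges
and $\delta(\cH)$ for its minimum degree. Given a family $\cF$ of $r$-graphs, we call~$\cH$
\emph{$\cF$-free} if none of its subgraphs is a copy of a member of $\cF$. The largest size
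of an $\cF$-free $r$-graph with $n$ vertices is the \emph{Tur\'an number} $\ex(n,\cF)$.
The ratio $\ex(n,\cF)/\binom nr$ converges~\cite{KNS} to the \emph{Tur\'an density}
$\pi(\cF)$, and families of positive Tur\'an density are \emph{nondegenerate}.

Stability theorems, which go back to Erd\H{o}s and Simonovits (see~\cite{Si}), describe the
$\cF$-free $r$-graphs that are close to being extremal. Under a minimum degree condition
one can sometimes give such a description without any exceptional vertices or edges.
For instance, Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES} proved that a $K_{\ell+1}$-free
graph on $n$ vertices is $\ell$-partite if all its degrees exceed
$\frac{3\ell-4}{3\ell-1}n$.

Liu, Mubayi, and Reiher~\cite{LMR} found a general criterion for this behaviour. We state
their definitions with the help of two abbreviations. If $\gH$ is a class of $r$-graphs,
then $\gH^+$ denotes the class of all subgraphs of members of $\gH$. When $\cF$ is
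understood, an $r$-graph $\cH$ on $n$ vertices is called \emph{$\eps$-dense} if it is
$\cF$-free and
\[
	\delta(\cH)\ge \bigl(\pi(\cF)/(r-1)!-\eps\bigr)n^{r-1}.
\]
Since $r|\cH|\ge n\delta(\cH)$, every $\eps$-dense $r$-graph satisfies
\begin{equation}\label{eq:size}
	|\cH|\ge \bigl(\pi(\cF)/r!-\eps\bigr)n^r.
\end{equation}

\begin{definition}[Degree-stability]\label{dfn:degree}
The family $\cF$ is \emph{degree-stable} with respect to $\gH$ if, for some $\eps>0$ and
$N_0\in\NN$, all $\eps$-dense $r$-graphs with at least $N_0$ vertices lie in $\gH^+$.
\end{definition}

\subsection{Main result}
The criterion has three hypotheses. A \emph{homomorphism} from $F$ to~$\cH$ is a map
$V(F)\to V(\cH)$ under which the image of each edge is an edge. The \emph{link}
$L_\cH(v)$ of a vertex $v$ consists of the $(r-1)$-sets that form an edge together with~$v$.
An $r$-graph is \emph{symmetrized} if any two vertices that lie in no common edge have the
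same link.

\begin{definition}\label{dfn:three}
Let $\cF$ be a family of $r$-graphs and let $\gH$ be a class of $r$-graphs. We call~$\cF$
\begin{enumerate}[label=\alabel]
\item \emph{blowup-invariant} if no member of $\cF$ has a homomorphism to an $\cF$-free
	$r$-graph;
\item\label{it:sym} \emph{symmetrized-stable} with respect to $\gH$ if, for some $\zeta>0$
	and $N_0\in\NN$, the class $\gH^+$ contains all symmetrized $\cF$-free $r$-graphs with
	$n\ge N_0$ vertices and at least $(\pi(\cF)/r!-\zeta)n^r$ edges;
\item\label{it:ext} \emph{vertex-extendable} with respect to $\gH$ if, for some $\zeta>0$
	and $N_0\in\NN$, the class $\gH^+$ contains all $\zeta$-dense $r$-graphs $\cH$ with at
	least $N_0$ vertices such that $\cH-u\in\gH^+$ for some vertex $u$.
\end{enumerate}
\end{definition}

The purpose of this note is to give a simpler proof of the following
result~\cite[Theorem~1.7]{LMR}. A class is \emph{hereditary} if it contains all induced
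subgraphs of its members.

\begin{theorem}[Liu, Mubayi, and Reiher]\label{thm:main}
Let $\cF$ be a nondegenerate, blowup-invariant family of $r$-graphs which is
symmetrized-stable and vertex-extendable with respect to a hereditary class $\gH$ of
$\cF$-free $r$-graphs. Then $\cF$ is degree-stable with respect to~$\gH$.
\end{theorem}

It is natural to attack this with Zykov's symmetrization method~\cite{Zy}. The difficulty
is that symmetrization controls the number of edges, whereas vertex-extendability requires
control of the minimum degree. Earlier arguments allow vertices of low degree to arise and
then remove them. Pikhurko~\cite{Pi} and, following him, Brandt, Irwin, and
Jiang~\cite{BIJ} alternate between symmetrizing and deleting vertices. The proof of
Theorem~\ref{thm:main} in~\cite{LMR} has three parts: a bound on the number of vertices
of low degree (Fact~2.5 there), a lemma for reinserting a small linear number of deleted
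vertices (Lemma~3.1), and a stronger theorem that permits vertices of low degree
(Theorem~3.2). The last of these is derived from the other two by the $\Psi$-trick, an
extremal argument involving the sum $\Psi$ of the squared sizes of the classes of vertices
with equal links. The generalization by Chen and Liu~\cite{CL} also works with $\Psi$ and
with the set of vertices of low degree. Hou, Liu, and Zhao~\cite{HLZ} proved a related
criterion that assumes edge-stability, and they too delete these vertices and put them
back.

We avoid all three parts by symmetrizing in such a way that no vertex of low degree ever
appears. The next lemma, which makes no reference to $\gH$, says that this is possible.

\begin{lemma}\label{lem:path}
Let $\cF$ be a blowup-invariant family of $r$-graphs, let $k$ be a positive integer, and
let $\cH$ be an $\cF$-free $r$-graph on $[n]$ with $|\cH|\ge \ex(n,\cF)-k^2n^{r-2}$.
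Then there are $\cF$-free $r$-graphs $\cH=\cH_0,\cH_1,\dots,\cH_m$ on $[n]$ such that
\begin{enumerate}[label=\alabel]
\item\label{it:step} for every $i<m$ some vertex $u$ satisfies $\cH_i-u=\cH_{i+1}-u$,
\item\label{it:end} $\cH_m$ is symmetrized,
\item\label{it:deg} and $\delta(\cH_i)\ge\delta(\cH)-(2k+1)n^{r-2}$ for every $i\le m$.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:main} follows by reading this sequence backwards. To construct the
sequence we clone vertices greedily. The minimum degree can only fall slowly, and while it
is low every greedy step gains many edges. A large fall would therefore take us beyond the
Tur\'an number.

Several ingredients are borrowed. Comparing the two ways of symmetrizing a pair of vertices
is Zykov's idea. Changing one vertex at a time, so that vertex-extendability can undo the
change, comes from~\cite{LMR}; sequences of small symmetrization steps also underlie the
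work of Liu, Pikhurko, Sharifzadeh, and Staden~\cite{LPSS}. Replacing a vertex of minimum
degree by a clone of a vertex of maximum degree is the standard way of showing that
extremal configurations are almost regular (see, e.g.,~\cite[Lemma~2.2]{CMM}). What we add
is the greedy rule and the resulting estimate~\ref{it:deg}.

\subsection{Further results}
Our proof uses neither nondegeneracy nor heredity, and it only meets symmetrized $r$-graphs
of large minimum degree. This turns the criterion into a characterization.

\begin{corollary}\label{cor:iff}
A blowup-invariant family $\cF$ is degree-stable with respect to a class~$\gH$ if and only
if it is vertex-extendable with respect to $\gH$ and, for some $\zeta>0$, all symmetrized
$\zeta$-dense $r$-graphs with sufficiently many vertices lie in $\gH^+$.
\end{corollary}

The stronger statement through which the original proof passes~\cite[Theorem~3.2]{LMR}
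can be recovered afterwards.

\begin{corollary}[Liu, Mubayi, and Reiher]\label{cor:low}
Let $\cF$ and $\gH$ be as in Theorem~\ref{thm:main}, let $\eps>0$ be sufficiently small,
and let $n$ be sufficiently large. If an $\cF$-free $r$-graph $\cH$ on $n$ vertices
satisfies~\eqref{eq:size} and $Z$ is the set of its vertices of degree at most
$(\pi(\cF)/(r-1)!-2\eps^{1/2})n^{r-1}$, then $|Z|<\eps^{1/2}n$ and $\cH-Z\in\gH^+$.
\end{corollary}

\subsection*{Organization}
Section~\ref{sec:prelim} records two elementary facts about blowups, and
Section~\ref{sec:proof} proves Lemma~\ref{lem:path} and Theorem~\ref{thm:main}. These two
sections contain the whole argument. The corollaries are deduced in Section~\ref{sec:app},
and we close with some remarks.

\section{Preliminaries}\label{sec:prelim}

For an $r$-graph $\cH$, a finite set $V$, and a map $\phi\colon V\to V(\cH)$ we consider
the \emph{blowup}
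\[
	\cH_\phi=\Bigl\{E\in\tbinom Vr\colon \phi(E)\in\cH\Bigr\}.
\]
Vertices with the same image under $\phi$ have the same link in $\cH_\phi$.

\begin{fact}\label{fact:blowup}
If $\cF$ is blowup-invariant, then all blowups of $\cF$-free $r$-graphs are $\cF$-free,
and $\ex(n,\cF)\le\pi(\cF)n^r/r!$ holds for every $n$.
\end{fact}

\begin{proof}
The restriction of $\phi$ to any subgraph of $\cH_\phi$ is a homomorphism to $\cH$, which
proves the first claim. Taking $\phi$ to be $t$-to-one we get
$t^r\ex(n,\cF)\le\ex(tn,\cF)$, and the second claim follows as $t\to\infty$.
\end{proof}

For distinct $u,v\in V$ the \emph{move} $u\to v$ changes the value of $\phi$ at $u$ to
$\phi(v)$ and keeps all other values. In other words, it turns $u$ into a clone of $v$.
We allow this move even if some edge contains both vertices. Below, $d(v)$ is the degree of
$v$ and $d(u,v)$ is the number of edges containing $u$ and $v$, both taken before the move.
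If $|V|=n$, then $d(u,v)\le n^{r-2}$.

\begin{fact}\label{fact:move}
If $|V|=n$ and the move $u\to v$ turns $\phi$ into $\psi$, then
$\cH_\psi-u=\cH_\phi-u$ and
\begin{align}
	|\cH_\psi|-|\cH_\phi|&=d(v)-d(u)-d(u,v), \label{eq:gain}\\
	\delta(\cH_\psi)&\ge\delta(\cH_\phi)-n^{r-2}. \label{eq:loss}
\end{align}
\end{fact}

\begin{proof}
Edges avoiding $u$ are unaffected. The new link of $u$ consists of those sets in the old
link of $v$ that avoid $u$. So the degree of $u$ changes from $d(u)$ to $d(v)-d(u,v)$,
while any other vertex $x$ retains at least $d(x)-d(u,x)$ edges.
\end{proof}

\section{Proof of the main result: greedy cloning}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Define the \emph{score} of a map $\phi\colon[n]\to[n]$ to be the pair
\[
	\bigl(|\cH_\phi|,\ \phi(1)+\dots+\phi(n)\bigr),
\]
and compare scores lexicographically. Start with the identity map. As long as some move
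increases the score, make a move leading to the highest score. As there are finitely many
maps, this process stops. Let $\cH=\cH_0,\dots,\cH_m$ be the blowups that it visits. They
are $\cF$-free by Fact~\ref{fact:blowup}, their sizes never decrease, and they
satisfy~\ref{it:step} by Fact~\ref{fact:move}.

For~\ref{it:end}, let $\phi$ be the final map and let $u$, $v$ be distinct vertices lying
in no common edge of $\cH_m$. By~\eqref{eq:gain} the moves $u\to v$ and $v\to u$ change the
score by the opposite vectors
\[
	\pm\bigl(d(v)-d(u),\ \phi(v)-\phi(u)\bigr).
\]
Neither move increases the score, so these vectors vanish. Thus $\phi(u)=\phi(v)$, and the
links of $u$ and $v$ agree.

For~\ref{it:deg}, write $c=n^{r-2}$ and assume that $\delta(\cH_j)<\delta(\cH)-(2k+1)c$
for some $j$. By~\eqref{eq:loss} a move lowers the minimum degree by at most $c$, whence
$j>k$ and
\[
	\delta(\cH_i)<\delta(\cH)-(k+1)c
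	\quad\text{ for } j-k\le i<j.
\]
On the other hand, $|\cH_i|\ge|\cH|$ shows that $\cH_i$ has a vertex $v$ of degree at least
$\delta(\cH)$. If $u$ has minimum degree in $\cH_i$, then by~\eqref{eq:gain} the move
$u\to v$ gains more than $kc$ edges, and hence so does the move that was actually made.
Summing over these $k$ values of $i$ we obtain $|\cH_j|>|\cH|+k^2c\ge\ex(n,\cF)$, although
$\cH_j$ is $\cF$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts~\ref{it:sym} and~\ref{it:ext} of Definition~\ref{dfn:three} remain valid when $\zeta$
decreases or~$N_0$ increases, so we can fix $\zeta\in(0,1]$ and $N_0$ that work for both.
Set $\eps=\zeta^2/16$ and let $\cH$ be an $\eps$-dense $r$-graph on $[n]$, where
$n\ge\max\{N_0,12/\zeta\}$. We shall show $\cH\in\gH^+$.

By~\eqref{eq:size} and Fact~\ref{fact:blowup} we have $|\cH|\ge\ex(n,\cF)-\eps n^r$.
So Lemma~\ref{lem:path} applies with $k=\lceil\zeta n/4\rceil$, and because of
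\[
	\eps+\frac{2k+1}n\le\frac{\zeta}{16}+\frac\zeta2+\frac3n<\zeta
\]
the resulting $r$-graphs $\cH_0,\dots,\cH_m$ are all $\zeta$-dense. In particular, $\cH_m$
is symmetrized and has at least $(\pi(\cF)/r!-\zeta)n^r$ edges, so symmetrized-stability
gives $\cH_m\in\gH^+$. Whenever $\cH_{i+1}\in\gH^+$, some vertex $u$ satisfies
$\cH_i-u=\cH_{i+1}-u\in\gH^+$, and vertex-extendability gives $\cH_i\in\gH^+$.
By downward induction, $\cH=\cH_0\in\gH^+$.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Both conditions assert that certain $\zeta$-dense $r$-graphs lie in~$\gH^+$, so they follow
from degree-stability. For the converse we repeat the proof of Theorem~\ref{thm:main}.
It uses nothing about $\gH^+$ beyond the two hypotheses and closure under taking subgraphs,
and it applies symmetrized-stability only to $\cH_m$, which is $\zeta$-dense.
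\end{proof}

The second corollary needs the usual count of vertices of low degree
(cf.~\cite[Fact~2.5]{LMR}), which we include for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:low}]
Put $\lambda=\pi(\cF)/r!$ and $\eta=\eps^{1/2}$. We may assume $3\eta<r\lambda\le 1$ and
$n\ge1/\eta$. If $|Z|\ge\eta n$, delete $xn=\lceil\eta n\rceil$ vertices of $Z$ and note
that $\eta\le x\le2\eta$. Applying Fact~\ref{fact:blowup} to the remaining $r$-graph and
using $\binom r2\lambda\le\frac12$ we find
\[
	\lambda-\eta^2-x(r\lambda-2\eta)\le\lambda(1-x)^r\le\lambda-r\lambda x+x^2/2.
\]
This yields the contradiction $\eta^2\ge x(2\eta-x/2)\ge3\eta^2/2$. Thus $|Z|<\eta n$, and
every vertex outside $Z$ loses fewer than $\eta n^{r-1}$ edges when $Z$ is deleted.
So $\cH-Z$ is $3\eta$-dense and has at least $n/2$ vertices. For small $\eta$ and large $n$,
Theorem~\ref{thm:main} gives $\cH-Z\in\gH^+$.
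\end{proof}

\section{Concluding remarks}

$\bullet$ The vertex set never changes in Section~\ref{sec:proof}. Consequently, if the
conditions in Definition~\ref{dfn:three}\,\ref{it:sym} and~\ref{it:ext} hold with some
$\zeta\in(0,1]$ for a single number $n\ge12/\zeta$ of vertices, and $\cF$ is
blowup-invariant, then every $(\zeta^2/16)$-dense $r$-graph on $n$ vertices lies
in~$\gH^+$. We do not know whether the quadratic loss is necessary.

$\bullet$ No move increases the size of the final $r$-graph $\cH_m$, so by~\eqref{eq:gain}
any two of its degrees differ by at most $n^{r-2}$. When applying Theorem~\ref{thm:main} or
Corollary~\ref{cor:iff} it therefore suffices to examine symmetrized $r$-graphs that are
almost regular in this sense.

\end{document}
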